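\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\newcommand{\neu}[1]{\tilde\chi^0_{#1}}
\newcommand{\msl}{m_{\tilde\ell}}
\newcommand{\Dn}{\Delta_n}
\newcommand{\Df}{\Delta_f}
\newcommand{\smax}{s_{\max}}
\newcommand{\ifb}{\,\mathrm{fb}^{-1}}

\title{Using exact rate relations to measure mixed modulus-anomaly mediated
supersymmetry breaking without cross sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Event rates sharpen LHC fits to Mixed Modulus-Anomaly Mediated SUSY
Breaking (MMAMSB), but they need predicted cross sections and branching ratios,
and they leave end-point mimics unresolved. We show that events from
$\neu2\to\tilde\ell\ell\to\neu1\ell\ell$ can be split into two classes whose
rates are exactly equal at the true masses. At tree level this holds for any
production mechanism and polarisation, with suitably chosen lepton cuts in place,
and without identifying the near lepton. We obtain a $\chi^2$ test valid for any
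number of events, and prove that the leptons alone fix all three masses uniquely.
At full acceptance we find the relevant distributions in closed form. For the
MMAMSB benchmark of Conley et al., analytic signal-only estimates show that
$100\ifb$ would exclude, at more than $4\sigma$ and with no cross section as
input, every such cascade with $m_{\neu2}/m_{\neu1}\ge1.7$ and a slepton heavier
than 90~GeV.}

\begin{document}
\maketitle

\section{Introduction}

Searches at the Large Hadron Collider (LHC) have pushed the coloured particles of
supersymmetry (SUSY) into the TeV range \cite{ATLAS}. Should a signal appear, its
interpretation will rest on mass measurements, which are difficult because the
lightest neutralino escapes detection. The standard tool is the set of kinematic
edges of a squark cascade \cite{Allanach,Gjelsten}. Edges constrain the overall
mass scale only weakly, and distinct spectra can share the same edges
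\cite{Gjelsten,Burns}.

Event rates were added to such fits in Refs.~\cite{Lester,Dreiner}. Conley,
Dreiner, Glaser, Kr\"amer and Tattersall \cite{Conley} applied them to mixed
modulus-anomaly mediated SUSY breaking (MMAMSB), whose LHC signatures were also
studied in Refs.~\cite{Cho,Altunkaynak}. For one benchmark point they found that
two rates determine the mass scale and quickly exclude the constrained MSSM
(CMSSM) and minimal anomaly mediation (mAMSB). Their analysis has two limitations.
First, a rate depends on the whole coloured spectrum and on branching ratios. It
therefore carries a theoretical error (they use 20\% at 14~TeV) and tests one
complete model at a time. Second, as they point out, their rates cannot separate
the true spectrum from an end-point mimic.

Mimics can be removed with further edges or with the boundary of the jet-lepton
phase space \cite{Burns,Matchev,Debnath}, provided that the correct jet is found
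and measured well. Methods that could do without the jet are reviewed in
Ref.~\cite{Review}. Weight functions \cite{Kawabata} are exactly independent of
the parent velocity, but need the energy spectrum without cuts. Two energy peaks
and an edge give three masses \cite{Agashe}, using an empirical fit function and up
to a twofold ambiguity, for which Ref.~\cite{Agashe} appeals to the cross section.

The work closest to ours uses the ratio of the two lepton transverse momenta.
Nojiri, Toya and Kobayashi \cite{Nojiri} showed that, as $m_{\ell\ell}\to0$, it
peaks at a ratio of squared-mass differences. At finite $m_{\ell\ell}$ they found
that the peak shifts and depends on the neutralino velocity. Cheng and Gu
\cite{ChengGu} realised that the $m_{\ell\ell}$ dependence of the ratio contains
all three masses. They observed that its logarithm scatters roughly symmetrically
about a simple curve, and fitted that curve to simulated events. They also reported
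that polarisation and $p_T$ cuts bias the fit, and that with an unknown lepton
ordering it succeeds only for some spectra. We take both the variable and the curve
from these two papers.

Here we show that the approximate pattern comes from an exact symmetry, which
survives the unknown ordering, the polarisation and the cuts. It yields relations
between rates that contain only the three masses. They remove both limitations of
Ref.~\cite{Conley}, and they hold wherever the decay chain is open, not just at one
benchmark. To our knowledge these relations, and the test and uniqueness statements
that follow from them, are new. They have a cost: if the predicted cross sections
are trusted, the method of Ref.~\cite{Conley} needs less luminosity than ours.

Sec.~\ref{sec:model} recalls the MMAMSB gaugino pattern, and Sec.~\ref{sec:point}
fixes the notation and the benchmark. In Sec.~\ref{sec:proc} we define the
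observables and derive the exact results. In Sec.~\ref{sec:res} we estimate how
well they measure the benchmark and exclude other models. Sec.~\ref{sec:disc}
contains a discussion. No simulation is used anywhere.

\section{Mixed modulus-anomaly mediated supersymmetry breaking}\label{sec:model}

The MMAMSB scenario arises in the string vacua of Ref.~\cite{KKLT}; see
Refs.~\cite{Choi,Baer}. In the conventions of Refs.~\cite{Baer,Conley}, it is
specified by the gravitino mass $m_{3/2}$, the ratio $\alpha$ of modulus to anomaly
mediation, a modular weight $n$, $\tan\beta$ and $\mathrm{sign}(\mu)$. The
weak-scale gaugino masses obey
\begin{equation}
 M_1:M_2:M_3\simeq(\alpha+3.3):(2\alpha+1):(6\alpha-9).
\end{equation}
If the two lightest neutralinos are gaugino-like, their mass ratio is about 2 in
the CMSSM and about 3.3 in mAMSB. In MMAMSB with $\alpha>2.3$ it lies between 1 and
2 and determines $\alpha$. The lighter mass then gives $m_{3/2}$, and the slepton
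mass gives $n$. Neutralino mixing corrects these relations, but the quantities to
be measured remain the two neutralino masses and the slepton mass.

\section{MMAMSB model point}\label{sec:point}

We consider the on-shell chain
\begin{equation}\label{eq:chain}
 \neu2\to\ell_n\tilde\ell\to\ell_n\ell_f\neu1 ,
\end{equation}
with near lepton $\ell_n$, far lepton $\ell_f$ and masses $m_2>\msl>m_1$. Define
\begin{equation}
 \Dn=m_2^2-\msl^2,\quad \Df=\msl^2-m_1^2,\quad k=\frac{\Df}{\Dn},\quad
 r=\frac{\msl^2}{m_2^2},\quad \epsilon=1-r ,
\end{equation}
and $K=\max(k,1/k)$. With $s=m_{\ell\ell}^2$ and $P$ the $\neu2$ momentum, the
mass-shell conditions read
\begin{equation}\label{eq:shell}
 2P\cdot p_n=\Dn,\qquad 2P\cdot p_f=\Df+s .
\end{equation}
The logarithm of the ratio of the lepton energies in the $\neu2$ frame is therefore
\begin{equation}
 \lambda(s)=\ln\frac{\Df+s}{\Dn},
\end{equation}
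which is the curve of Ref.~\cite{ChengGu}. The dilepton edge lies at
$\smax=\Dn\Df/\msl^2$, and we write $x=s/\smax$. The opening angle $\theta$ of the
leptons in the $\neu2$ frame is an increasing function of $s$,
\begin{equation}\label{eq:v}
 v\equiv\sin^2\frac\theta2=\frac{m_2^2\,s}{\Dn(\Df+s)}=\frac{x}{r+\epsilon x}.
\end{equation}

For numerical comparisons we use the point of Ref.~\cite{Conley}, which has
$\alpha=4.8$, $m_{3/2}=21$~TeV, $n=1/2$ and $\tan\beta=10$. It has since been
excluded, and serves here only as a common reference. Its masses are
$(m_2,\msl,m_1)=(498.8,\,478.5,\,439.8)$~GeV, so that
\begin{equation}
 k=1.791,\qquad \epsilon=0.0797,\qquad \lambda(0)=0.583,\qquad
 \lambda(\smax)=0.666 .
\end{equation}
Nothing in Sec.~\ref{sec:proc} depends on this choice.

\section{Fit procedure}\label{sec:proc}

We work at tree level and in the narrow-width approximation, with massless leptons
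whose momenta are measured exactly. These are the conditions under which we call a
result exact. The lepton charges are required to be opposite and are otherwise
ignored. We denote by $X$ the momentum $P$ together with everything in the event
that does not come from the decay (\ref{eq:chain}). Events are independent, and the
distribution of $X$ is unknown.

Given $X$, the $\neu2$ has some polarisation vector $\vec{\mathcal P}$. The
direction $\vec e$ of a near lepton $\ell^\pm$ is then distributed as
$1\pm a\,\vec{\mathcal P}\cdot\vec e$, where $a$ depends on the couplings. The two
charges are equally likely for a Majorana particle, so the spin term cancels in the
sum (cf.\ Ref.~\cite{Barr}). The slepton is a scalar. Hence, \emph{given $X$, both
decays are isotropic}, and $x$ is uniform on $[0,1]$. This is our only dynamical
input.

\subsection{Kinematic edges}

Once $\Dn$ and $\Df$ are known, the dilepton edge gives the spectrum,
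\begin{equation}\label{eq:invert}
 \msl^2=\frac{\Dn\Df}{\smax},\qquad m_2^2=\msl^2+\Dn,\qquad m_1^2=\msl^2-\Df .
\end{equation}
In Sec.~\ref{sec:res} we also use the ratio of the two jet-lepton edges,
$Q=(m_{q\ell}^{\rm high}/m_{q\ell}^{\rm low})^2$. The end-point formulae of
Ref.~\cite{Burns}, Eqs.~(2.10)--(2.14) there, give
\begin{equation}\label{eq:Q}
 Q=\begin{cases}
 K/r, & 2\msl^2>m_1^2+m_2^2\quad(\text{i.e. }k>1),\\
 1+\Df/\msl^2, & m_1^2+m_2^2>2\msl^2>2m_1m_2,\\
 K-\epsilon(K-1), & m_1m_2>\msl^2 .
 \end{cases}
\end{equation}

\subsection{Rates with cuts}

Label the leptons by direction, so that $\eta_1>\eta_2$. Let
$\hat p_i=p_i/p_{T,i}$, which depends only on the direction of lepton $i$, and
define
\begin{equation}
 Y=\ln\frac{p_{T,1}}{p_{T,2}},\qquad
 d^2=2\hat p_1\cdot\hat p_2=2(\cosh\Delta\eta-\cos\Delta\phi).
\end{equation}
For nearby leptons $d\simeq\Delta R$. Let $\zeta=+1$ if lepton 1 is the far lepton,
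and $\zeta=-1$ otherwise. Eq.~(\ref{eq:shell}) gives
\begin{equation}\label{eq:Y}
 Y=\zeta\,\lambda(s)+Z,\qquad Z=\ln\frac{P\cdot\hat p_2}{P\cdot\hat p_1},\qquad
 p_{T,1}\,p_{T,2}=\frac{s}{d^2}.
\end{equation}

The central fact is that \emph{$\zeta$ is a fair coin, independent of
$(X,s,\hat p_1,\hat p_2)$, and hence of $Z$.} To see this, fix $X$ and $s$ and go
to the $\neu2$ frame. A rotation by $\pi$ about the bisector of the two leptons
exchanges their directions and leaves their energies unchanged. By isotropy, all
orientations of a pair with opening angle $\theta$ are equally likely. The joint
distribution of the near and far directions is thus symmetric under exchange. A
Lorentz transformation acts on the direction of a massless particle in a way that
does not depend on its energy, so the same symmetry holds in the laboratory. This
proves the claim.

Any cut that does not depend on $\zeta$ preserves this property. A threshold
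$p_T>p_0$ on each lepton does depend on $\zeta$, but it can be made redundant. For
this we need a bound on $Z$ in terms of $\gamma_T=(1+P_T^2/m_2^2)^{1/2}$,
\begin{equation}\label{eq:Zbound}
 2\sinh\frac{|Z|}{2}\le\gamma_T\,d .
\end{equation}
To derive it, set $a_i=P\cdot\hat p_i/m_2$. In the $\neu2$ frame
$\hat p_i=a_i(1,\vec e_i)$, so $d^2=a_1a_2|\vec e_1-\vec e_2|^2$. The four-vector
$V=\hat p_1/a_1-\hat p_2/a_2$ equals $(0,\vec e_1-\vec e_2)$ in that frame. A
transverse unit vector of the laboratory has, in that frame, a spatial part of
length at most $\gamma_T$. Therefore $|\vec V_T|\le\gamma_T|\vec e_1-\vec e_2|$.
Since each $\hat p_i$ has a transverse part of unit length, we also have
$|\vec V_T|\ge|1/a_1-1/a_2|$. Multiplying by $\sqrt{a_1a_2}$ gives
Eq.~(\ref{eq:Zbound}).

Suppose that $\gamma_T\le\Gamma$ and $|\lambda(s)|\le\Lambda$, and put
$z(d)=2\,\mathrm{arsinh}(\Gamma d/2)$, so that $|Z|\le z(d)$. Neither bound needs a
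model. When testing a trial spectrum, one may take $\Lambda$ from that spectrum and
$\Gamma$ from the requirement that $P_T$ be below the beam energy. We then select
events as follows.
\begin{itemize}
\item Any cuts on $s$ and on the lepton directions are allowed. This includes cuts
on $\eta$, on the lepton separation and on the distance to jets.
\item Any cuts on $X$ are allowed. This includes cuts on jets and on the hadronic
recoil, which replaces the missing transverse energy.
\item The leptons must satisfy
\begin{equation}\label{eq:cut}
 p_{T,1}\,p_{T,2}>p_0^2\,e^{\Lambda+z(d)} .
\end{equation}
\end{itemize}
By Eq.~(\ref{eq:Y}), the cut (\ref{eq:cut}) involves only $s$ and the directions.
The softer lepton has $p_T^2=p_{T,1}p_{T,2}\,e^{-|Y|}>p_0^2$ for both values of
$\zeta$, so the threshold removes no further signal event. Above threshold we allow
an unknown efficiency that depends on the directions and on $X$, but not on the
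charges or the lepton $p_T$. A known $p_T$ dependence can first be flattened by
discarding events at random. Then $\zeta$ is still a fair and independent coin in
the selected sample.

Now let $h$ be any function of $s$, the directions and the visible part of $X$. For
a trial spectrum with curve $\tilde\lambda(s)$, assign to each event the sign
\begin{equation}\label{eq:c}
 c=\mathrm{sgn}\,\cos\frac{\pi(Y+h)}{2\tilde\lambda(s)} ,
\end{equation}
with $c=0$ if $\tilde\lambda(s)=0$. Let $R_\pm$ be the rates of selected signal
events with $c=\pm1$. \emph{At the true masses,}
\begin{equation}\label{eq:main}
 R_+=R_-
\end{equation}
\emph{in every bin of $s$, of the lepton directions and of $X$.} Indeed, for
$\tilde\lambda=\lambda$, Eq.~(\ref{eq:Y}) gives
$c=-\zeta\,\mathrm{sgn}\sin[\pi(Z+h)/2\lambda]$, and the second factor is
independent of $\zeta$. The cross section, the branching ratios, the velocity
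distribution and the efficiency have all dropped out.

The same argument applies to any function that changes sign under
$Y\to Y+2\lambda$, and no other observable is equally robust. Suppose that a
bounded, charge-blind observable has zero mean for every $X$ and every
direction-dependent efficiency. Concentrate the efficiency near one pair of
directions. Together with $P$, these fix $\theta$ and hence $s$, by
Eq.~(\ref{eq:v}). Only the two equally likely events $Y=Z\pm\lambda$ remain. For
almost all directions the observable must therefore take opposite values on them.

\subsection{Goodness of fit and uniqueness}\label{sec:unique}

Eq.~(\ref{eq:main}) can be tested without modelling the signal or any
flavour-symmetric background. By the latter we mean events that, at given
kinematics, are equally likely to have same-flavour and different-flavour leptons.
Let $\kappa=+1$ for same flavour and $\kappa=-1$ otherwise. Choose a vector $w$ of
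$q$ weights, which may depend on the same variables as $h$. For the $N$ selected
events put $g_i=\kappa_ic_iw_i$ and
\begin{equation}
 \chi^2=\Big(\sum_ig_i\Big)^{T}\Big(\sum_ig_ig_i^T\Big)^{-1}\Big(\sum_ig_i\Big),
\end{equation}
using the pseudo-inverse if necessary. \emph{At the true masses, for every $N$ and
every $u>q$,}
\begin{equation}\label{eq:tail}
 \mathrm{Prob}(\chi^2\ge u)\le(u/q)^{q/2}\,e^{-(u-q)/2}.
\end{equation}
For $q=2$, the spectra with $\chi^2<11.6$ thus form a region of at least 95\%
confidence. One may tune $h$ and $w$ on a simulation. An incorrect simulation
reduces the sensitivity but cannot spoil the coverage.

The proof is the standard one for sign-symmetric data \cite{Efron,Pinelis}.
Condition on everything except the coin $\xi_i$ of each event, which is $\zeta$ for
signal and $\kappa$ for background. Each $g_i$ is then $\xi_i$ times a fixed
vector. Hence $\chi^2=|\Pi\xi|^2$, where $\Pi$ is a fixed orthogonal projector of
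rank at most $q$. Let $G$ be a standard Gaussian vector and $0<\beta<1/2$. Using
$\cosh y\le e^{y^2/2}$,
\begin{equation}
 \big\langle e^{\beta\chi^2}\big\rangle
 =\big\langle e^{\sqrt{2\beta}\,\xi\cdot\Pi G}\big\rangle
 \le\big\langle e^{\beta|\Pi G|^2}\big\rangle\le(1-2\beta)^{-q/2}.
\end{equation}
Markov's inequality with $1-2\beta=q/u$ gives Eq.~(\ref{eq:tail}). Note also that
$\chi^2=\max_b(\sum_ib\cdot g_i)^2/\sum_i(b\cdot g_i)^2$. By the Cauchy--Schwarz
inequality, $N_0$ additional events of any origin raise $\chi^2$ by at most $N_0$.
One can therefore use a smaller $\Gamma$, and allow for the events that exceed it.

We next show that there are no mimics. \emph{Suppose that selected signal events
with $z(d)<|\lambda(s)|$ occur at a non-zero rate. Then any spectrum and production
mechanism that obey the bounds $\Gamma$ and $\Lambda$, and that reproduce the
selected signal distribution and the dilepton edge, have the true masses $m_1$,
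$\msl$ and $m_2$.} Since $z(0)=0$, the condition holds for any $\Dn\ne\Df$ if
sufficiently collinear pairs are accepted.

For the proof, average over $\zeta$ at fixed $s$ and directions:
\begin{equation}\label{eq:mean}
 \langle|Y|\rangle=\tfrac12\big\langle|Z+\lambda|+|Z-\lambda|\big\rangle
 =\big\langle\max(|\lambda|,|Z|)\big\rangle .
\end{equation}
Where $z<|\lambda|$, this equals $|\lambda|$ and so exceeds $z$. A second spectrum,
with curve $\lambda'$, obeys the same equation with $|Z'|\le z$. It can give a mean
above $z$ only if $|\lambda'|>z$, and then the mean is $|\lambda'|$. Thus
$\lambda'(s)=\pm\lambda(s)$ for infinitely many $s$. The minus sign means
$(\Df+s)(\Df'+s)=\Dn\Dn'$, which has at most two solutions. So the linear functions
$(\Df+s)/\Dn$ and $(\Df'+s)/\Dn'$ agree at infinitely many points. This gives
$\Dn'=\Dn$ and $\Df'=\Df$, and Eq.~(\ref{eq:invert}) completes the proof.

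\subsection{Rates at full acceptance}

If lepton losses can be neglected, the entire distribution can be computed. Choose
$h=\eta_1-\eta_2$. Then $Y_+\equiv Y+h=\ln(p_1^+/p_2^+)$, where $p^+=E+p_z$.
\emph{For every production mechanism,}
\begin{equation}\label{eq:law}
 \mathrm{Prob}(|Y_+|<y\,|\,s)=\frac{H(y-\lambda)+H(y+\lambda)}{2},\qquad
 H(y)=\frac{\sinh(y/2)}{\sqrt{\sinh^2(y/2)+v}} .
\end{equation}
To derive this, note that $p^+$ is the scalar product of $p$ with a null vector
along the beam. Let $\vec e$ be the direction of that vector in the $\neu2$ frame.
Then $\ln(p_f^+/p_n^+)=\lambda+Z_+$, with
$e^{Z_+}=(1-\vec e\cdot\vec e_f)/(1-\vec e\cdot\vec e_n)$. By isotropy we may fix
the leptons and take $\vec e$ to be uniform. The condition $Z_+<y$ becomes
$\vec e\cdot\vec b<e^y-1$, where $\vec b=e^y\vec e_n-\vec e_f$ and
$|\vec b|^2=(e^y-1)^2+4ve^y$. Since $\vec e\cdot\vec b$ is uniform on
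$[-|\vec b|,|\vec b|]$, its probability is $[1+H(y)]/2$. As $H$ is odd,
Eq.~(\ref{eq:law}) follows.

For large $y$ we have $1-H\simeq2ve^{-y}$, and so
\begin{equation}
 \lim_{y\to\infty}e^y\,\mathrm{Prob}(|Y_+|>y\,|\,s)
 =m_2^2\,s\left[\frac1{\Dn^2}+\frac1{(\Df+s)^2}\right].
\end{equation}
The position and coefficient of the double pole in $s$ give $\Df$ and $m_2$, and
the remaining term gives $\Dn$. At full acceptance, then, any interval of $s$
determines all three masses. This needs neither the edge nor collinear pairs, and
includes the case $\Dn=\Df$.

A convenient inclusive observable is the fraction $F$ of events with
$|Y_+|>\ln t$. For $t\ge K$,
\begin{equation}\label{eq:F}
 F=\int_0^1\!dy\left[\frac{ky}{rt+\epsilon ky}+\frac{ry}{kt(1-\epsilon y)}\right]
 =\frac{k}{rt}\,J\Big(\frac{\epsilon k}{rt}\Big)+\frac{r}{kt}\,J(-\epsilon),
\end{equation}
where $J(u)=[u-\ln(1+u)]/u^2$. The two isotropic decays give
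$p_n^+=\epsilon U_1P^+$ and $p_f^+=(k\epsilon/r)\,U_2(1-\epsilon U_1)P^+$, with
$U_1$ and $U_2$ independent and uniform on $[0,1]$. The condition $p_f^+>tp_n^+$
reads $U_1<kU_2/(rt+\epsilon kU_2)$. The condition $p_n^+>tp_f^+$ reads
$U_2<rU_1/[kt(1-\epsilon U_1)]$. Both bounds are at most 1 for $t\ge K$, which
gives Eq.~(\ref{eq:F}).

For $1<k\le t$, $F$ increases with both $\epsilon$ and $k$. Differentiate under the
integral with $r=1-\epsilon$, and use $ky/t\le y$ in the first term. With the
substitution $y\to1-y$ in the second term of $\partial F/\partial\epsilon$, and the
identity $\int_0^1y\,dy/(r+\epsilon y)^2=J(-\epsilon)$, one finds
\begin{equation}\label{eq:mono}
 \frac{\partial F}{\partial\epsilon}\ge\frac{k-1/k}{t}
 \int_0^1\frac{y(1-y)\,dy}{(r+\epsilon y)^2}>0,\qquad
 \frac{\partial F}{\partial\ln k}\ge\frac{k-1/k}{t}\,rJ(-\epsilon)>0 .
\end{equation}

\section{Fit results}\label{sec:res}

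We now estimate what these observables achieve at the benchmark point. We first
measure the spectrum and then turn to other models. Unlike the results of
Sec.~\ref{sec:proc}, the numbers below are large-sample Gaussian estimates for pure
signal at full acceptance. We take $N$ from the dilepton rates of
Ref.~\cite{Conley}, which are 11.8~fb at 7~TeV and 245~fb at 14~TeV, and attribute
all these events to the chain (\ref{eq:chain}). As in that paper, each observable
is assigned its error at the nominal point.

\subsection{MMAMSB}

Consider the sign $c$ of Eq.~(\ref{eq:c}), built from $Y_+$. The density of $Z_+$
is
\begin{equation}
 f(y)=\frac{H'(y)}{2}=\frac{v\cosh(y/2)}{4\,[\sinh^2(y/2)+v]^{3/2}},
\end{equation}
which decreases with $|y|$. The function $c$ jumps by $\pm2$ at the odd multiples
of $\tilde\lambda$. Near the true masses we therefore have
$\langle c\rangle=D\,(|\tilde\lambda|-|\lambda|)$, with
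$D=2\sum_{j\in\mathbb Z}(-1)^jf(2j\lambda)$. The series alternates, so
$2f(0)-4f(2\lambda)\le D\le2f(0)$. Using $x\le v\le x/r$ and
$\lambda\ge\lambda_0\equiv\lambda(0)$, we obtain
\begin{equation}
 w(x)\equiv\frac12\sqrt{\frac rx}\left[1-\Big(\frac{x}{x_1}\Big)^{3/2}\right]
 \le D\le\frac1{2\sqrt x},\qquad
 x_1=0.197<r\left(\frac{\sinh^3\lambda_0}{2\cosh\lambda_0}\right)^{2/3}.
\end{equation}
We use $w$ as the weight in the window $x_0=0.005<x<x_1$, that is, for
$m_{\ell\ell}$ between about 4 and 25~GeV. The condition $\sum_iw_ic_i=0$ then
measures $\bar\lambda$, the mean of $|\lambda|$ with weight $wD$. Its variance is
$\int w^2/[N(\int wD)^2]\le1/(N\int w^2)$, and
\begin{equation}
 \int_{x_0}^{x_1}w^2\,dx\ge\frac r4\Big(\ln\frac{x_1}{x_0}-1\Big)=0.615,
 \qquad\text{so}\qquad \delta\bar\lambda\le\frac{1.28}{\sqrt N}.
\end{equation}
The mean of $x$ with the same weight obeys
$\bar x\le0.15\sqrt r\,x_1/0.615<0.047$. The corresponding mean of $s$ is
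$\bar s<145~\mathrm{GeV}^2$, and $\bar\lambda$ lies between 0.583 and 0.587.

The second observable is $F$, with $t=3$. Eq.~(\ref{eq:F}) gives
\begin{equation}
 F=0.4041,\qquad \delta F=\frac{0.491}{\sqrt N},\qquad
 \frac{\partial F}{\partial\epsilon}=0.166,\qquad
 \frac{\partial F}{\partial\ln k}=0.213 .
\end{equation}
We have $0\le\partial\bar\lambda/\partial\epsilon\le\bar x/r^2$, so the slope of
$F$ in $\epsilon$ at fixed $\bar\lambda$ is at least 0.154. We add the two errors
linearly, which covers any correlation between them. With
$m_1^2/m_2^2=1-\epsilon(1+k)$, the result is
\begin{equation}
 \delta\epsilon\le\frac{5.0}{\sqrt N},\qquad
 \delta\ln\frac{m_2}{m_1}\le\frac{9.2}{\sqrt N}.
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|cc|}\hline
Sample & $N$ & $\delta\ln Q$ (edges) & $\delta\bar\lambda$ &
$\delta\ln(m_2/m_1)$\\\hline\hline
7 TeV, $10\ifb$ & 118 & 0.38 & 0.12 & --\\
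14 TeV, $1\ifb$ & 245 & 0.27 & 0.082 & --\\
14 TeV, $10\ifb$ & 2450 & 0.085 & 0.026 & 0.19\\
14 TeV, $100\ifb$ & 24500 & 0.050 & 0.0082 & 0.059\\
14 TeV, $3000\ifb$ & 735000 & -- & 0.0015 & 0.011\\\hline
\end{tabular}
\caption{Errors at the benchmark point. Those on $Q$ follow from the edge errors of
Ref.~\cite{Conley}, taken as uncorrelated. The last two columns use leptons only
and are idealised as described in the text. The Gaussian approximation is rough in
the first two rows.\label{tab:err}}
\end{table}

These errors are listed in Tab.~\ref{tab:err}. Both $\ln Q=\lambda(\smax)$ and
$\bar\lambda$ locate the slepton between the two neutralinos. The error on
$\bar\lambda$ is three to six times smaller. Ref.~\cite{Nojiri} already showed that
pairs of low mass are sensitive to $k$. The gain here is that the measurement has
no bias from the neutralino velocity. The absolute scale,
$m_2=\sqrt{r\smax/k}/\epsilon$, is much harder to obtain because $\epsilon$ is
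small. Its error is about 40\% at $100\ifb$ and 8\% at $3000\ifb$.

The end-point mimic of Ref.~\cite{Conley} has $m_1m_2>\msl^2$. For any such
spectrum $\lambda(\smax)<0$, so $|\lambda(s)|$ falls with $s$, and
Eq.~(\ref{eq:Q}) gives $Q<K$. In the true minimum $|\lambda(s)|$ rises and $Q>K$.
The two minima, which total rates cannot separate, thus differ in the sign of a
measurable slope. By Sec.~\ref{sec:unique}, every other mimic is also resolved with
enough data.

\subsection{CMSSM and mAMSB}

Because our observables depend only on the three masses, the alternatives need not
be fitted one by one. Consider \emph{any} spectrum containing the chain
(\ref{eq:chain}) with
\begin{equation}\label{eq:class}
 m_2/m_1\ge1.7,\qquad \msl>90~\mathrm{GeV}.
\end{equation}
This covers the CMSSM and mAMSB with gaugino-like neutralinos. It also covers their
extensions with arbitrary squark masses, gluino mass and branching ratios. We show
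that, with $100\ifb$ at 14~TeV, every such spectrum misses at least one of four
benchmark observables by more than $4\sigma$.

Suppose that it does not. With the errors above, and the edge values and errors of
Ref.~\cite{Conley}, it must satisfy
\begin{equation}
 53.7<\sqrt{\smax}/\mathrm{GeV}<57.2,\quad 0.550<\bar\lambda<0.620,\quad
 F<0.4167,\quad Q>1.59 .
\end{equation}
The first condition in Eq.~(\ref{eq:class}) implies $\epsilon(1+k)>0.653$. The
larger of $\Dn$ and $\Df$ is at least $\msl\sqrt{\smax}>4830~\mathrm{GeV}^2$, so
$\bar s/\max(\Dn,\Df)<0.031$.

First let $k>1$. Then $\ln k\le\bar\lambda\le\ln k+0.031$, which gives
$1.68<k<1.86$ and hence $\epsilon>0.228$. By Eq.~(\ref{eq:mono}), $F$ exceeds its
value at $k=1.68$ and $\epsilon=0.228$. From Eq.~(\ref{eq:F}), that value is
$0.3271+0.0907=0.4178$, a contradiction.

Now let $k\le1$. In the window, $\lambda=\ln(k+s/\Dn)$ lies between $\ln k$ and
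0.13, so $\bar\lambda>0.550$ requires $k<0.577$. Concavity of the logarithm gives
$\bar\lambda\ge-\ln(k+0.031)$, and so $K<1.98$. In the second case of
Eq.~(\ref{eq:Q}) we have $Q=1+\sqrt{k\smax}/\msl<1.49$. In the third case,
\begin{equation}
 Q<K-0.653\,\frac{K(K-1)}{K+1}<1.56 ,
\end{equation}
because the middle expression increases with $K$. Both contradict $Q>1.59$.

At the same luminosity, the four basic edges alone leave a CMSSM fit with
$\chi^2=11.8$ \cite{Conley}. Total rates exclude that model far earlier, but only
through its predicted cross section.

\section{Discussion}\label{sec:disc}

We have shown that the dilepton events counted in Ref.~\cite{Conley} contain rate
information that needs no cross section or branching ratio. Exchanging the
directions of the two leptons is an exact symmetry, and the cuts can be arranged to
respect it. This gives the relation (\ref{eq:main}), the test (\ref{eq:tail}) and a
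unique determination of $m_1$, $\msl$ and $m_2$. The biases from polarisation,
ordering and $p_T$ thresholds that affect earlier fits to the lepton $p_T$ ratio
are absent. The exclusion of two specific models is extended to the whole class
(\ref{eq:class}).

Cuts leave the test valid but reduce its sensitivity, and we have not computed by
how much. For $p_0=10$~GeV, $\Lambda=0.67$ and $d=0.3$, Eq.~(\ref{eq:cut}) requires
$\sqrt{p_{T,1}p_{T,2}}$ above 22~GeV if $\Gamma=3$, and above 62~GeV at the
kinematic limit $\Gamma=14$. The corresponding scale in the $\neu2$ frame of the
benchmark is 27~GeV. The luminosities in Sec.~\ref{sec:res} are therefore
optimistic, and $F$, unlike $R_+-R_-$, needs an acceptance correction. Widths,
photon radiation and lepton resolution have been neglected. Same-flavour pairs from
other sources, such as $\neu4$ decays or virtual photons, do not cancel, and must
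be subtracted or counted in $N_0$. We have also not converted the mass errors into
errors on $\alpha$, $m_{3/2}$ and $n$, since neutralino mixing at the benchmark
calls for a spectrum calculator.

For a spectrum as compressed as this one, total rates remain the faster route to
the mass scale. The two methods are best used together. Once the masses follow from
the relations given here, the total rate becomes an independent test of the model.

\begin{thebibliography}{99}
\bibitem{ATLAS} ATLAS Collaboration, arXiv:2010.14293.
\bibitem{Allanach} B.~C.~Allanach, C.~G.~Lester, M.~A.~Parker and B.~R.~Webber,
hep-ph/0007009.
\bibitem{Gjelsten} B.~K.~Gjelsten, D.~J.~Miller and P.~Osland, hep-ph/0410303.
\bibitem{Burns} M.~Burns, K.~T.~Matchev and M.~Park, arXiv:0903.4371.
\bibitem{Lester} C.~G.~Lester, M.~A.~Parker and M.~J.~White, hep-ph/0508143.
\bibitem{Dreiner} H.~K.~Dreiner, M.~Kr\"amer, J.~M.~Lindert and B.~O'Leary,
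arXiv:1003.2648.
\bibitem{Conley} J.~A.~Conley, H.~K.~Dreiner, L.~Glaser, M.~Kr\"amer and
J.~Tattersall, arXiv:1110.1287.
\bibitem{Cho} W.~S.~Cho et al., hep-ph/0703163.
\bibitem{Altunkaynak} B.~Altunkaynak et al., arXiv:0901.1145.
\bibitem{Matchev} K.~T.~Matchev, F.~Moortgat, L.~Pape and M.~Park, arXiv:0906.2417.
\bibitem{Debnath} D.~Debnath et al., arXiv:1611.04487.
\bibitem{Review} R.~Franceschini, D.~Kim, K.~Kong, K.~T.~Matchev, M.~Park and
P.~Shyamsundar, arXiv:2206.13431.
\bibitem{Kawabata} S.~Kawabata, Y.~Shimizu, Y.~Sumino and H.~Yokoya,
arXiv:1107.4460.
\bibitem{Agashe} K.~Agashe, R.~Franceschini and D.~Kim, arXiv:1309.4776.
\bibitem{Nojiri} M.~M.~Nojiri, D.~Toya and T.~Kobayashi, hep-ph/0001267.
\bibitem{ChengGu} H.-C.~Cheng and J.~Gu, arXiv:1109.3471.
\bibitem{KKLT} S.~Kachru, R.~Kallosh, A.~Linde and S.~P.~Trivedi, hep-th/0301240.
\bibitem{Choi} K.~Choi, K.~S.~Jeong and K.~Okumura, hep-ph/0504037.
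\bibitem{Baer} H.~Baer, E.-K.~Park, X.~Tata and T.~T.~Wang, hep-ph/0604253.
\bibitem{Barr} A.~J.~Barr, hep-ph/0405052.
\bibitem{Efron} B.~Efron, J.\ Amer.\ Statist.\ Assoc.\ {\bf 64} (1969) 1278.
\bibitem{Pinelis} I.~Pinelis, Ann.\ Statist.\ {\bf 22} (1994) 357.
\end{thebibliography}
\end{document}
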